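\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbq}{\mathbb{Q}}

\title[Rho--invariants and homotopy ribbon disks]{Von Neumann
rho--invariants and homotopy ribbon disks of the pretzel knots $P(-3,3,r)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the higher-order von Neumann $\rho$--invariants of the pretzel
knots $P(-3,3,r)$. In particular the first-order signature of $9_{46}$, left
undetermined by Cochran, Harvey and Leidy, is $\pm1/2$. As an application, we
classify the homotopy ribbon disks of these knots up to topological isotopy
rel boundary, with no assumption on the group of the disk: the stevedore knot
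and $9_{46}$ bound exactly two, and the others exactly one.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{slice disk} for a knot $K\subset S^3$ is a locally flat disk
$D\subset B^4$ whose boundary is $K$. We call $\pi_1(B^4- D)$ the \emph{group}
of $D$. The disk is \emph{homotopy ribbon} if $\pi_1(S^3- K)$ maps onto this
group, as it does for every ribbon disk. The boundary of the exterior of $D$
is the zero surgery $M_K$ on $K$.

To a homomorphism $\phi\colon\pi_1(M_K)\to\Gamma$, Cheeger and Gromov
\cite{cg} attached a real number $\rho(M_K,\phi)$. Cochran, Orr and Teichner
\cite{cot} proved that it is zero if $\Gamma$ is poly-torsion-free-abelian
(PTFA) and $\phi$ extends over the group of a slice disk. The basic examples
are the numbers
\[
\rho^n(K):=\rho\bigl(M_K,\ \pi\to\pi/\pi^{(n+1)}\bigr),\qquad \pi=\pi_1(M_K),
\]
where $\pi^{(n)}$ is the derived series. The number $\rho^0(K)$ is the average
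of the Levine--Tristram signature function. For $n\ge1$ exact values are rarely
known, and one usually works with estimates. For instance, Davis \cite{da}
estimated $\rho^1$ for certain twist knots, and Cha \cite{cha} proved that
$|\rho(M_K,\phi)|$ is at most $69713280$ times the crossing number of $K$.

One of these numbers has a special role. Cochran, Harvey and Leidy \cite{chl09}
constructed knots deep in the filtration of \cite{cot} by iterating a satellite
operation whose pattern is the ribbon knot $9_{46}$, and $\rho^1(9_{46})$ enters
their sliceness obstructions as an unevaluated constant. In their work on
primary decomposition \cite{chl11}, the doubling operator given by $9_{46}$ and
a generator of its rational Alexander module is \emph{robust} exactly when this
constant is nonzero. They left open whether it is.

In this paper we evaluate it. For an odd integer $r$, let $K_r$ be the pretzel
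knot $P(-3,3,r)$. Up to mirror image, $K_{\pm1}$ is the stevedore knot $6_1$ and
$K_{\pm3}$ is $9_{46}$. Our main theorem is the following.

\begin{thm}\label{thm:main}
For $n\ge1$ the number $\rho^n(K_r)$ is independent of $n$, and
\[
|\rho^n(K_r)|=|r|/6 .
\]
In particular $\rho^1(9_{46})=\pm1/2$. If $|r|\le3$, then $\rho(M_{K_r},\phi)$
is either $0$ or $\rho^1(K_r)$ for every homomorphism $\phi$ to a PTFA group.
\end{thm}

\noindent
The sign changes when the knot is mirrored. A more precise statement, for
arbitrary target groups, is Theorem~\ref{thm:values}.

Allowing arbitrary groups lets us apply the computation to the group of a
homotopy ribbon disk, about which little is known in advance. Let
$B(1,2)=\bbz[1/2]\rtimes\bbz$ be the Baumslag--Solitar group. Following work of
Friedl and Teichner \cite{ft}, Conway and Powell \cite{cp} classified the
homotopy ribbon disks whose group is $\bbz$ or $B(1,2)$. Using metabelian
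$\rho$--invariants, they also counted the disks with group $B(1,2)$ for part of
the family $K_r$. This leaves open whether there are disks with other groups.
Some knots bound infinitely many ribbon disks; see Meier and Zupan \cite{mz}.
For the knots $K_r$ we obtain a complete answer.

\begin{thm}\label{thm:disks}
Every homotopy ribbon disk for $K_r$ has group $B(1,2)$. Up to topological
ambient isotopy rel boundary, $K_r$ bounds exactly two homotopy ribbon disks if
$|r|\le3$, and exactly one if $|r|\ge5$. Each of them is isotopic to a smooth
ribbon disk.
\end{thm}

We know of no earlier classification of all the homotopy ribbon disks of a
nontrivial knot. The theorem says nothing about smooth isotopy. It does not
extend to all slice disks, since one can add a knotted $2$--sphere to a disk.

Both theorems rest on a formula for the $\rho$--invariants of plumbed
$3$--manifolds, which we prove in Section~\ref{sec:plumbing}. We apply it to the
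knots $K_r$ in Section~\ref{sec:pretzel} and to their disks in
Section~\ref{sec:disks}.

\section{Preliminaries}\label{sec:prelim}

This section collects the facts that we quote. Manifolds are compact and
oriented, and groups are countable. For a disconnected manifold, a homomorphism
to $\Gamma$ means one on each component, and $\rho$ is summed over the
components.

Let $M$ be a closed $3$--manifold and $\phi\colon\pi_1(M)\to\Gamma$. The
invariant $\rho(M,\phi)$ is the difference between the $L^2$--eta invariant of
the cover determined by $\phi$ and the eta invariant of $M$. We write $\sigma$
for the ordinary signature, and $\sigma^{(2)}$ and $b^{(2)}_i$ for the
$L^2$--signature and the $L^2$--Betti numbers over $\Gamma$. A space or a pair is
\emph{$L^2$--acyclic} if all its $b^{(2)}_i$ vanish. For the following
properties see \cite{cg}, \cite[Section 5]{cot}, \cite[Section 2]{cha} and
\cite{lu}.

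\begin{enumerate}
\item[(R1)] If $W$ is a topological $4$--manifold and
$\phi\colon\pi_1(W)\to\Gamma$, then
$\rho(\partial W,\phi)=\sigma^{(2)}(W)-\sigma(W)$. Moreover
$|\sigma^{(2)}(W)|\le b_2^{(2)}(W,N)$ for every union $N$ of boundary
components, possibly empty.
\item[(R2)] $\rho(M,\phi)$ depends only on the oriented manifold $M$ and on
$\ker\phi$. It changes sign with the orientation.
\item[(R3)] For fixed $M$, the numbers $\rho(M,\phi)$ are bounded independently
of $\Gamma$ and $\phi$.
\item[(R4)] If $M'\to M$ is the cover given by a surjection
$\chi\colon\pi_1(M)\to\bbz/a$, then
\[
\rho\bigl(M',\phi|_{\pi_1(M')}\bigr)
=a\bigl(\rho(M,\phi\times\chi)-\rho(M,\chi)\bigr).
\]
\item[(R5)] If $X$ is a finite connected complex and the circle factor of
$X\times S^1$ has infinite order in $\Gamma$, then $X\times S^1$ is
$L^2$--acyclic.
\end{enumerate}

Property (R4) follows from the definition, because passing to a subgroup of
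index $a$ in the deck group multiplies the $L^2$--eta invariant by $a$.
Property (R5) follows from the case of a circle by induction over the cells
of $X$.

By a \emph{plumbing} we mean a $4$--manifold $P$ that is a regular neighborhood
of a closed oriented surface $S$, possibly disconnected, immersed in its interior
with transverse double points. Let $e(P)$ be the sum of the normal Euler numbers
of the components of $S$. The complement $P-S$ is a collar of $\partial P$. Near
a double point $p$ this complement is homotopy equivalent to a torus $T_p$, and
the oriented meridians $f,f'$ of the two sheets form a basis of $\pi_1(T_p)$.
Let $\epsilon_p$ be the sign of $p$.

\begin{defn}\label{defn:weight}
A homomorphism $\phi\colon\pi_1(\partial P)\to\Gamma$ is \emph{admissible} if
it sends every meridian of $S$ to an element of infinite order. In that case the
kernel $L_p$ of $\phi$ on $\pi_1(T_p)$ is either trivial or generated by an
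element $af+bf'$ with $ab\ne0$. The \emph{weight} of $p$ is $w_p=0$ in the first
case and $w_p=\epsilon_p/(ab)$ in the second.
\end{defn}

Since $\Gamma$ may have torsion, $a$ and $b$ need not be coprime.

Finally we state two results on slice disks. Let $\Lambda=\bbq[t^{\pm1}]$.

\begin{thm}[{\cite[Theorems 4.2 and 4.4]{cot}}]\label{thm:cot}
Let $W$ be the exterior of a slice disk for $K$.
\begin{enumerate}
\item If $\Gamma$ is PTFA and $\phi\colon\pi_1(M_K)\to\Gamma$ extends over
$\pi_1(W)$, then $\rho(M_K,\phi)=0$.
\item The kernel of $H_1(M_K;\Lambda)\to H_1(W;\Lambda)$ is its own annihilator
for the Blanchfield form. In particular its dimension over $\bbq$ is half that
of $H_1(M_K;\Lambda)$.
\end{enumerate}
\end{thm}

\begin{thm}[\cite{cp}]\label{thm:cp}
Let $D_1$ and $D_2$ be homotopy ribbon disks for $K$ with group $B(1,2)$, and let
$W_1$ and $W_2$ be their exteriors. If the two maps
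$H_1(M_K;\bbz[t^{\pm1}])\to H_1(W_i;\bbz[t^{\pm1}])$ have the same kernel, then
$D_1$ and $D_2$ are topologically ambiently isotopic rel boundary.
\end{thm}

\section{Plumbing theorem}\label{sec:plumbing}

The following theorem shows that the $\rho$--invariant of an admissible
homomorphism is determined by local data. For related computations, see Rong
\cite{ro} on limits of eta invariants of collapsing $3$--manifolds and Bohn
\cite{bo} on circle bundles.

\begin{thm}\label{thm:plumbing}
Let $P$ be a plumbing and let $\phi$ be an admissible homomorphism to any group.
Then
\[
\rho(\partial P,\phi)=\frac13\Bigl(e(P)+\sum_p w_p\Bigr)-\sigma(P),
\]
where the sum is over the double points.
\end{thm}

We first treat a product. The use of a diagonal embedding below goes back to the
construction of acyclic groups by Baumslag, Dyer and Heller \cite{bdh}.

\begin{lem}\label{lem:product}
Let $\Sigma$ be a closed connected surface. If
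$\phi\colon\pi_1(\Sigma\times S^1)\to\Gamma$ sends the circle factor to an
element of infinite order, then $\rho(\Sigma\times S^1,\phi)=0$.
\end{lem}

\begin{proof}
Let $C$ be a group, $g\in C$ a central element of infinite order, and
$z\in H_2(C)=\Omega_2(BC)$. Represent $z$ by a closed surface $F$ over $C$.
Let $R(z,g)$ be the $\rho$--invariant of $F\times S^1$, where the circle is sent
to $g$. If $N$ is a bordism over $C$ between two representatives, then
$N\times S^1$ has signature zero and is $L^2$--acyclic by (R5). Hence $R(z,g)$ is
well defined by (R1). It is additive in $z$, and by (R2) it is preserved by
injective homomorphisms that send $g$ to a central element. It vanishes if $F$ is
a torus, because the map $-\mathrm{id}$ of the $3$--torus reverses the
orientation and preserves every subgroup of $\bbz^3$.

Let $C'=(C\times C)/\langle(g,g^{-1})\rangle$. The inclusions of the factors and
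the diagonal give injections $i_1,i_2,\delta\colon C\to C'$. The element
$\bar g=i_1(g)=i_2(g)$ is central, and $\delta(g)=\bar g^2$. By the K\"unneth
formula, $\delta_*z-i_{1*}z-i_{2*}z$ is represented by a union of tori. Therefore
\begin{equation}\label{eq:double}
R(z,g)=R(\delta_*z,\bar g^2)
=R(i_{1*}z,\bar g^2)+R(i_{2*}z,\bar g^2)=2R(z,g^2).
\end{equation}

Now let $C$ be the image of $\phi$, let $f\in C$ be the image of the circle
factor, and let $z$ be the class of $\Sigma$. For each $j$, the group $C$ embeds
in
\[
(C\times\langle g\rangle)/\langle(f^{-1},g^{2^j})\rangle,
\]
where $\langle g\rangle$ is infinite cyclic. In this group $g$ is central and
$g^{2^j}=f$, so \eqref{eq:double} gives $R(z,g)=2^jR(z,f)$. The left side is a
$\rho$--invariant of $\Sigma\times S^1$, and by (R3) it is bounded independently
of $j$. Thus $R(z,f)=0$.
\end{proof}

For an admissible $\phi$, put
\[
\nu(P,\phi):=\rho(\partial P,\phi)+\sigma(P).
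\]
This number is additive under disjoint union and changes sign with the
orientation. We write $-P$ for $P$ with the orientations of both $P$ and $S$
reversed. This keeps the oriented meridians, and changes the signs of $e(P)$ and
of all double points.

Call two distinct points $p,q\in S$ \emph{matching} in either of two cases: both
are regular points of $S$; or they are double points of opposite signs and, for
some ordering of the sheets, the identification of the meridian bases carries
$L_p$ to $L_q$. Given matching points, remove small open balls about them from
$P$. Glue the two boundary spheres by an orientation-reversing diffeomorphism
that identifies their intersections with $S$ and the corresponding oriented
meridians. Call the result $P^\#$. The remaining part of $S$ closes up to an
oriented immersed surface $S'\subset P^\#$. We say that a regular neighborhood
$P'$ of $S'$ is obtained by \emph{summing at $p$ and $q$}. Note that
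$e(P')=e(P)$.

\begin{lem}\label{lem:sum}
The plumbing $P'$ has an admissible homomorphism $\phi'$, with the same kernels
as $\phi$ at the remaining double points, such that $\nu(P',\phi')=\nu(P,\phi)$.
\end{lem}

\begin{proof}
Let $Z=P^\#-\operatorname{int}P'$, so that
$\partial Z=\partial P\sqcup-\partial P'$. Novikov additivity gives
$\sigma(P)=\sigma(P^\#)=\sigma(P')+\sigma(Z)$. The manifold $Z$ is homotopy
equivalent to $P^\#-S'$. Up to homotopy it is therefore obtained from
$\partial P$ by attaching a cylinder $X\times[0,1]$ along both ends. Here $X$ is a
meridian if $p$ and $q$ are regular, and $X=T_p\cong T_q$ otherwise.

The two resulting homomorphisms $\pi_1(X)\to\Gamma$ have the same kernel. Hence
$\phi$ extends over $Z$, with values in an HNN extension of $\Gamma$. Let $\phi'$
be the restriction of this extension to $\partial P'$. Since $\Gamma$ embeds in
the HNN extension, $\phi'$ is admissible and has the stated kernels. By (R5) the
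space $X$ is $L^2$--acyclic, and hence so is the pair $(Z,\partial P)$. Now (R1)
and (R2) give
\[
\rho(\partial P,\phi)-\rho(\partial P',\phi')=-\sigma(Z)
=\sigma(P')-\sigma(P).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plumbing}]
First, we show that $\nu$ is a sum of universal local terms. Suppose that
$e(P)=0$ and that the double points can be divided into matching pairs. Sum at all
these pairs, and then at regular points until the surface is connected. The result
is a trivial disk bundle over a closed surface. By Lemmas~\ref{lem:product} and
\ref{lem:sum}, $\nu(P,\phi)=0$ in this case.

We reduce the general case to this one with two models. Let $A$ be the disk bundle
of Euler number $1$ over the torus. The identity of $\pi_1(\partial A)$ is
admissible, and we put $\theta=\nu(A,\mathrm{id})$. Let $Q$ be the plumbing of two
trivial disk bundles over tori at one positive double point. The group
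$\pi_1(\partial Q)$ is generated by $x,y,x',y'$, subject to the relations that the
meridian $f=[x',y']$ commutes with $x,y$ and the meridian $f'=[x,y]$ commutes with
$x',y'$. It maps onto the product of two integral Heisenberg groups, and $f,f'$ map
to a basis of the center. Let $L$ be either $0$ or the subgroup generated by
$af+bf'$, where $ab\ne0$. Dividing the product by $L$ gives an admissible
homomorphism $\phi_L$ whose kernel at the double point is $L$. Put
$\mu(L)=\nu(Q,\phi_L)$, and write this as $\mu(a,b)$ when $L\ne0$.

Given any $(P,\phi)$, order the sheets at each double point. Add $|e(P)|$ disjoint
copies of $A$ or $-A$ so as to cancel the Euler number. For each double point $p$,
add a copy of $(-\epsilon_pQ,\phi_{L_p})$. The special case applies to the union,
and so
\begin{equation}\label{eq:local}
\nu(P,\phi)=\theta\, e(P)+\sum_p\epsilon_p\,\mu(L_p).
\end{equation}
Apply \eqref{eq:local} to $Q$ itself, first with the sheets in the other order and
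then with the orientation of one torus reversed. This gives
\begin{equation}\label{eq:sym}
\mu(a,b)=\mu(b,a),\qquad \mu(a,-b)=\mu(-a,b)=-\mu(a,b),\qquad \mu(0)=0.
\end{equation}

Next, we show that $\mu(1,b)=a\,\mu(a,b)$ for $a>0$. Sum $a$ copies of $Q$ at
regular points, joining the first tori to one another and the second tori to one
another. We obtain a plumbing $P$ of two connected embedded surfaces $S_1,S_2$ of
Euler number zero that meet in $a$ positive points. By Lemma~\ref{lem:sum} it has
an admissible $\phi$ whose kernel at every double point is generated by $af+bf'$.

The intersection matrix of $P$ is divisible by $a$. Hence there is a homomorphism
$\chi\colon\pi_1(\partial P)\to\bbz/a$ that sends the meridian $f$ of $S_1$ to $1$
and the meridian $f'$ of $S_2$ to $0$. Since $\chi(af+bf')=0$, the homomorphism
$\phi\times\chi$ has the same local kernels as $\phi$, and
$\nu(P,\phi\times\chi)=a\,\mu(a,b)$.

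The homomorphism $\chi$ defines an $a$--fold cyclic cover $P'\to P$ branched along
$S_1$. The manifold $P'$ is again a plumbing of two surfaces of Euler number zero
that meet in $a$ positive points. Its meridians project to $af$ and $f'$. Thus
$\nu(P',\phi')=a\,\mu(1,b)$, where $\phi'$ is the restriction of $\phi$.

By Hirzebruch's formula \cite{hi}, the signature of closed $4$--manifolds is
multiplicative in cyclic covers branched along surfaces with trivial normal bundle.
Some disjoint union of copies of $\partial P$ bounds over $\bbz/a$. Close up the
same number of copies of $P$ with such a null-bordism and apply the formula. By (R1)
and Novikov additivity, the result is
\[
\rho(\partial P,\chi)=\sigma(P')/a-\sigma(P).
\]
Together with (R4) this yields $\nu(P',\phi')=a\,\nu(P,\phi\times\chi)$, as claimed.
Using \eqref{eq:sym}, we conclude that $\mu(a,b)=\mu(1,1)/(ab)$ whenever $ab\ne0$.

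Finally, we determine $\theta$ and $\mu(1,1)$. Blowing up a point of $S$, and
replacing $S$ by its total transform, keeps $\partial P$ and lowers $\sigma(P)$ by
one. The meridian of the exceptional sphere is the sum of the meridians of the
sheets through the point.

Blow up the double point of $(Q,\phi_0)$, for which $\nu=0$. We get three surfaces
of Euler number $-1$ and two double points with trivial kernels. So $-3\theta=-1$.
Now blow up a point of the zero section of $T^2\times D^2$, taken with the identity
homomorphism, for which again $\nu=0$. We get two surfaces of Euler number $-1$ and
one positive double point with kernel generated by $f-f'$. So
$-2\theta-\mu(1,1)=-1$. Hence $\theta=\mu(1,1)=1/3$, and \eqref{eq:local} is the
asserted formula.
\end{proof}

\begin{remark}
As a check, the zero surgery on the right-handed trefoil bounds the plumbing in which
a sphere of Euler number $-1$ meets spheres of Euler numbers $-2$, $-3$ and $-6$. The
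signature is $-3$, and the weights of the abelianization are $-1/2$, $-1/3$ and
$-1/6$. The theorem gives the known value $\rho^0=-4/3$.
\end{remark}

\section{Pretzel knots}\label{sec:pretzel}

The mirror image of $K_r$ is $K_{-r}$, so from now on we assume that $r=2c+1$ with
$c\ge0$. Let $M=M_{K_r}$ and $\pi=\pi_1(M)$. It is known that $M$ is a graph
manifold; see Baldwin and Sivek \cite{bs}. We need an explicit plumbing, and we find
one from the fundamental group.

The complement of the standard genus one Seifert surface of $P(2k+1,2l+1,2c+1)$ has
group $\langle x,y,z\mid xyz\rangle$, generated by the meridians of the three bands.
The two push-offs of a basis $\alpha,\beta$ of the group of the surface are
\[
\alpha^+=x^{k+1}y^{-l},\quad \beta^+=y^{l+1}z^{-c},\qquad
\alpha^-=y^{-l-1}x^{k},\quad \beta^-=z^{-c-1}y^{l}.
\]
The knot group is the HNN extension that conjugates $\alpha^-,\beta^-$ to
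$\alpha^+,\beta^+$, and the longitude is $[\alpha^+,\beta^+]$ (cf.\ \cite{tr}).

Take $k=-2$ and $l=1$, and use the free basis $h=yx$, $u=yh^c$. Then
$z^{-1}=y^{-1}hy$, so that $\alpha^+=h^{-1}$ and $\beta^+=yh^cy=u^2h^{-c}$.
Conjugation by $h^{-c}y$ takes $\alpha^-$ to $u^{-1}h^{-1}uh^{-1}$ and $\beta^-$ to
$hu$. Killing the longitude imposes the relation $[h,u^2]=1$. Therefore
\begin{equation}\label{eq:pres}
\pi=\bigl\langle h,u,s\bigm|[h,u^2]=1,\ \
s\,u^2(hu)^{-2}s^{-1}=h^{-1},\ \ s\,hu\,s^{-1}=u^2h^{-c}\bigr\rangle .
\end{equation}
Let $H=\langle h,u\mid[h,u^2]\rangle$ and $T=\bbz\alpha\oplus\bbz\beta$. Then $\pi$
is the HNN extension of $H$ along the embeddings $i_\pm\colon T\to H$ given by
\[
i_+(\alpha)=h^{-1},\quad i_+(\beta)=u^2h^{-c},\qquad
i_-(\alpha)=u^2(hu)^{-2},\quad i_-(\beta)=hu .
\]
We regard $T$ as a subgroup of $\pi$ through $i_+$. It is the group of the capped
Seifert surface. The normal closure of $H$ is the commutator subgroup of $\pi$.

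Define a plumbing $P_r$ of spheres $X_0,\dots,X_c,U$ with all double points positive.
The spheres $X_j$ form a cycle: $X_j$ meets $X_{j-1}$ for $1\le j\le c$, and one more
double point joins $X_0$ to $X_c$. The sphere $U$ has Euler number $2$ and meets
$X_c$ once. If $c\ge1$, then $X_c$ has Euler number $-1$, $X_0$ has Euler number $-3$,
and the other $X_j$ have Euler number $-2$. If $c=0$, then $X_0$ has one
self-intersection and normal Euler number $-2$. Put
\[
m_j=\beta-j\alpha\quad(0\le j\le c),\qquad m_{-1}=\alpha+2\beta .
\]

\begin{prop}\label{prop:graph}
We have $e(P_r)=-2c$ and $\sigma(P_r)=-c$. There is a homeomorphism
$\partial P_r\cong M$, not asserted to preserve orientation, with the following
properties up to conjugacy. The tori at the $c+1$ double points of the cycle have
group $T$, with meridian bases $(m_{j-1},m_j)$ for $0\le j\le c$. The meridians at
$X_c\cap U$ are $u^2$ and $u^{-1}$.
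\end{prop}

\begin{proof}
The value of $e(P_r)$ is immediate. In the intersection lattice, blow down
$X_c,\dots,X_1$ in turn; each has square $-1$ when it is reached. What remains has
matrix
$\left(\begin{smallmatrix}c&c+1\\c+1&c+2\end{smallmatrix}\right)$,
whose determinant is $-1$. Hence $\sigma(P_r)=-c$.

We use the usual description of the boundary of a plumbing \cite{ne}. The part over a
sphere of Euler number $e$ is the product of a planar surface with the meridian circle
$f$. If all double points are positive, the product of $f^e$ with the meridians of the
adjacent sheets is trivial in its fundamental group.

Let $Y$ be the part of $\partial P_r$ over $X_c\cup U$. Let $f$ and $e$ be the meridian
and the Euler number of $X_c$, and call the meridian of $U$ $u^{-1}$. The relation at
$U$ gives $f=u^2$. Define $h$ by letting $hu$ be the meridian of the adjacent sheet at
the double point that closes the cycle. With suitable base paths, the relation at $X_c$
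says that the remaining adjacent meridian is $f^{-e}h^{-1}$. Thus $\pi_1(Y)=H$. The
manifold $Y$ is Seifert fibered over the annulus with one exceptional fiber.

The rest of $\partial P_r$ is a thickened torus. Reading along it, we meet meridians
$m_c,m_{c-1},\dots,m_0,m_{-1}$, where the first and last are the two copies of $f$ and
consecutive ones form a basis. Set $\beta=m_0$ and $\alpha=m_{-1}-2m_0$. The relations
at $X_0,\dots,X_{c-1}$ give $m_j=\beta-j\alpha$, in agreement with our notation.

At one end, $m_c=u^2$ and $m_{c-1}=f^{-e}h^{-1}$. In both cases $c=0$ and $c\ge1$ this
gives $\alpha=h^{-1}$, and hence $\beta=u^2h^{-c}$. At the other end, $m_{-1}=u^2$ and
$m_0=hu$, so that $\alpha=u^2(hu)^{-2}$ and $\beta=hu$. Therefore
$\pi_1(\partial P_r)$ has the presentation \eqref{eq:pres}.

The manifold $\partial P_r$ is Haken, because $Y$ is irreducible with incompressible
boundary. The manifold $M$ is irreducible by Gabai \cite{ga}, and it is Haken since
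$b_1(M)=1$. By Waldhausen \cite{wa}, an isomorphism between the groups of closed Haken
manifolds is induced by a homeomorphism.
\end{proof}

We orient $M$ as $\partial P_r$. This is the usual orientation of the zero surgery on
either $K_r$ or its mirror image.

Two primitive elements of $T$ will be important. Let $q=\gcd(3,r)$. Since
$2(c+2)=r+3$, we also have $q=\gcd(3,c+2)$. Put
\[
\kappa_1=\alpha,\quad \ell_1=1,\qquad
\kappa_2=\frac{(c+2)\alpha+3\beta}{q},\quad \ell_2=\frac rq .
\]

\begin{thm}\label{thm:values}
Let $\phi\colon\pi\to\Gamma$ be a homomorphism to any group.
\begin{enumerate}
\item If $\phi|_T$ is injective, then $\rho(M,\phi)=r/6$.
\item If $\ker(\phi|_T)$ is generated by $d\kappa_i$, where $d\ge1$ and
$i\in\{1,2\}$, then
\[
\rho(M,\phi)=\frac r6\Bigl(1-\frac1{d^2\ell_i^2}\Bigr).
\]
\end{enumerate}
In both cases $M$ is $L^2$--acyclic.
\end{thm}

\begin{proof}
Suppose that $\phi$ is admissible. The kernel at $X_c\cap U$ is generated by $f+2f'$,
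so this point has weight $1/2$. Let $w$ be the sum of the weights in the cycle.
Theorem~\ref{thm:plumbing} and Proposition~\ref{prop:graph} give
\begin{equation}\label{eq:w}
\rho(M,\phi)=\frac13\Bigl(-2c+\frac12+w\Bigr)+c=\frac r6+\frac w3 .
\end{equation}
Also, $M$ is a union along tori of products of surfaces with meridians. It is
$L^2$--acyclic by (R5) and the Mayer--Vietoris sequence. In case (1), $\phi$ is
admissible and $w=0$.

In case (2), define $\omega\colon T\to\bbz$ by $\omega(v)=\det(d\kappa_i,v)$, using
the basis $\alpha,\beta$. For $0\le j\le c$ we have
\begin{align*}
\omega(m_j)&=d, & \omega(m_{-1})&=2d &&\text{if }i=1,\\
\omega(m_j)&=d(c+2+3j)/q, & \omega(m_{-1})&=dr/q &&\text{if }i=2.
\end{align*}
None of these numbers is zero, so $\phi$ is admissible. In both cases
$\omega(m_{-1})\,\omega(m_c)=2d^2\ell_i^2$.

Since $\det(m_{j-1},m_j)=1$, we have
$d\kappa_i=\omega(m_j)\,m_{j-1}-\omega(m_{j-1})\,m_j$. The weight of the corresponding
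double point is thus $-\Delta(m_{j-1},m_j)$, where
\[
\Delta(v,v')=\frac{\det(v,v')}{\omega(v)\,\omega(v')}.
\]
Applying $\omega$ to the identity
$\det(v,v')v''+\det(v',v'')v=\det(v,v'')v'$ shows that
$\Delta(v,v')+\Delta(v',v'')=\Delta(v,v'')$. As $\det(m_{-1},m_c)=r$, we obtain
\[
w=-\Delta(m_{-1},m_c)=-\frac{r}{2d^2\ell_i^2}.
\]
Substitution in \eqref{eq:w} finishes the proof.
\end{proof}

The next lemma explains why these are the only kernels that we need.

\begin{lem}\label{lem:slopes}
Let $\lambda\colon H\to\bbq$ be a nonzero homomorphism such that $\lambda i_+$ and
$\lambda i_-$ are linearly dependent. Then $\lambda$ is a multiple of one of the
homomorphisms
\[
\lambda_1\colon(h,u)\mapsto(0,1),\qquad \lambda_2\colon(h,u)\mapsto(3,r).
\]
We have $\lambda_1i_+=2\lambda_1i_-$ and $\lambda_2i_+=\frac12\lambda_2i_-$. The kernel
of $\lambda_i|_T$ is generated by $\kappa_i$.
\end{lem}

\begin{proof}
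Let $a=\lambda(h)$ and $b=\lambda(u)$. On the basis $\alpha,\beta$ we have
$\lambda i_+=(-a,\,2b-ca)$ and $\lambda i_-=(-2a,\,a+b)$. The determinant of these two
vectors is $a(3b-ra)$, which gives the first statement. For $\lambda_1$ the vectors are
$(0,2)$ and $(0,1)$. For $\lambda_2$ they are $(-3,c+2)$ and $(-6,2c+4)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:slopes}, $\lambda_1$ and $\lambda_2$ extend to homomorphisms from
$\pi$ to metabelian groups $\bbq\rtimes\bbz$, in which $s$ acts by $2$ and by $1/2$
respectively. Their kernels on $T$ intersect trivially. Hence $T$ injects into
$\pi/\pi^{(n+1)}$ for all $n\ge1$, and Theorem~\ref{thm:values}(1) gives the value
$r/6$.

Now let $\Gamma$ be PTFA and $\phi\colon\pi\to\Gamma$. If $\phi|_T$ is injective, the
value is again $r/6$. If $\phi(H)$ is trivial, then $\phi$ factors through $H_1(M)$.
The knot $K_r$ is ribbon, since cutting its third band gives the two-component unlink
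$P(-3,3)$. So $\phi$ extends over the exterior of a slice disk, and the value is $0$ by
Theorem~\ref{thm:cot}(1).

In the remaining case, $\phi$ kills a primitive element $\kappa\in T$, because $\Gamma$
is torsion-free. The nontrivial PTFA group $\phi(H)$ has a nonzero homomorphism to
$\bbq$. Let $\lambda$ be its composition with $\phi|_H$. Both $\lambda i_+$ and
$\lambda i_-$ vanish on $\kappa$, so they are linearly dependent. By
Lemma~\ref{lem:slopes}, $\ker(\phi|_T)$ is generated by $\kappa_1$ or $\kappa_2$. The
value is then $\frac r6(1-\ell_i^{-2})$ by Theorem~\ref{thm:values}(2). If $r\le3$,
then $\ell_1=\ell_2=1$ and this is zero.
\end{proof}

\section{Homotopy ribbon disks}\label{sec:disks}

We keep the notation of Section~\ref{sec:pretzel}. We shall not assume that the group
of a disk is solvable or torsion-free, so Theorem~\ref{thm:cot}(1) is not available.
The $L^2$--acyclicity of $M$ takes its place.

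\begin{prop}\label{prop:kernel}
Let $W$ be the exterior of a homotopy ribbon disk for $K_r$, and let
$\phi\colon\pi\to G=\pi_1(W)$ be induced by inclusion. Then $G\cong B(1,2)$, and
$\ker\phi$ is the normal closure of $\kappa_1$ or of $\kappa_2$. The second case can
occur only if $r\le3$.
\end{prop}

\begin{proof}
First, we locate $\ker(\phi|_T)$. The module $H_1(M;\Lambda)$ is generated by the image
of $H$. It has dimension two over $\bbq$, since the Alexander polynomial is
$(2t-1)(t-2)$. By Theorem~\ref{thm:cot}(2), its image in $H_1(W;\Lambda)$ is a line.
Mapping $H$ to this line gives a nonzero homomorphism $\lambda\colon H\to\bbq$ that
factors through $\phi(H)$. The element $s$ acts on the line by a scalar $\tau$, and
$\lambda i_+=\tau\lambda i_-$. By Lemma~\ref{lem:slopes}, $\lambda$ is a multiple of
some $\lambda_i$, where $\tau=2$ if $i=1$ and $\tau=1/2$ if $i=2$. It follows that
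$\phi(u)$ has infinite order and that $\ker(\phi|_T)$ is generated by $d\kappa_i$ for
some $d\ge0$. So Theorem~\ref{thm:values} applies to $\phi$.

Next, we show that $\rho(M,\phi)=0$. We take $L^2$--Betti numbers over $G$. Since
$\phi$ is onto, $b_j^{(2)}(W,M)=0$ for $j=0,1$. Since $M$ is $L^2$--acyclic, this gives
$b^{(2)}_0(W)=b^{(2)}_1(W)=0$. By Poincar\'e duality it also gives
$b^{(2)}_3(W)=b^{(2)}_4(W)=0$. As $W$ is a homology circle, its Euler characteristic
and its signature are zero. Hence $b_2^{(2)}(W)=0$, and $\rho(M,\phi)=0$ by (R1).

Comparing with Theorem~\ref{thm:values}, we find that $d=1$ and $\ell_i=1$. Thus $\phi$
kills $\kappa_i$, and $i=2$ is possible only for $r=1$ and $r=3$.

Finally, we compute the quotient of $\pi$ by the normal closure of $\kappa_i$. The
elements $i_\pm(\kappa_i)$ and the relation that they impose on $H$ are as follows.
\[
\begin{array}{l|l|l|l|l}
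 &\kappa_i& i_+(\kappa_i)& i_-(\kappa_i)&\text{relation}\\ \hline
i=1 &\alpha& h^{-1}& u^2(hu)^{-2}& h=1\\
i=2,\ r=1 &2\alpha+3\beta& u^6h^{-2}& u^4(hu)^{-1}& h=u^3\\
i=2,\ r=3 &\alpha+\beta& u^2h^{-2}& u^2(hu)^{-1}& h=u
\end{array}
\]
Substituting in \eqref{eq:pres}, we get $\langle u,s\mid sus^{-1}=u^2\rangle$ in the
first row and $\langle u,s\mid su^2s^{-1}=u\rangle$ in the other two. So $G$ is a
quotient of $B(1,2)$ in which $u=1\in\bbz[1/2]$ has infinite order.

The subgroup $\bbz[1/2]$ of $B(1,2)$ is its own centralizer. Every nontrivial normal
subgroup therefore meets it nontrivially, and so contains a nonzero power of $u$. Hence
$B(1,2)\to G$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disks}]
The first statement is part of Proposition~\ref{prop:kernel}. Say that a homotopy ribbon
disk has \emph{type} $i$ if $\ker\phi$ is the normal closure of $\kappa_i$. By the
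preceding proof, the type is determined by the scalar $\tau\in\{2,1/2\}$ by which $s$
acts on $H_1(W;\Lambda)$. It is therefore invariant under ambient isotopy rel boundary.

Conversely, since $\phi$ is onto, its kernel determines the kernel of the induced map on
integral Alexander modules. By Theorem~\ref{thm:cp}, two disks of the same type are
topologically ambiently isotopic rel boundary.

It remains to see which types occur. We noted in Section~\ref{sec:pretzel} that $K_r$
bounds a smooth ribbon disk $D$. If $r\ge5$, only type $1$ is possible, so every homotopy
ribbon disk is isotopic to $D$. The knots $6_1$ and $9_{46}$ are invertible. If $r\le3$,
choose an orientation-preserving diffeomorphism of $S^3$ that reverses $K_r$. It carries
a ribbon presentation of $D$ to another ribbon presentation of $K_r$. It acts by $-1$ on
$H_1(M)$, so the new ribbon disk has $\tau^{-1}$ in place of $\tau$. Thus both types are
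represented by smooth ribbon disks.
\end{proof}

\end{document}
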